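\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{times}
\usepackage{tikz}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Simple Superlinear Lower Bound\\ for Distributed Subgraph Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long does it take a network to find out whether it contains a given small graph $H$?
With unlimited messages, the time depends only on $H$.
Fischer, Gonen and Oshman showed that with $B$-bit messages it can be almost quadratic in the number $n$ of nodes:
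for every $k \ge 2$, some graph on $O(k)$ vertices takes $\Omega(n^{2-1/k}/(Bk))$ rounds to detect,
even if both this graph and the network have diameter 3.

We give a short proof of their theorem, in which the hard graph is just two cliques joined by a matching.
The proof covers induced and non-induced copies together, and allows $k$ to grow with $n$.
The only result it quotes is the lower bound for set disjointness.
\end{abstract}

\section{Introduction}

The \emph{$H$-freeness} problem asks the nodes of a network to decide whether a fixed pattern $H$ occurs in the network.
A connected pattern can be found by inspecting a small ball around each node, so the problem is easy in the \LOCAL{} model, where messages may be arbitrarily long.
In the \CONGEST{} model a message has only $B$ bits, and inspecting even a small ball may be slow.

Fischer, Gonen and Oshman~\cite{FGO17} found the first patterns that need superlinear time.
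Their pattern is assembled from five marker cliques of different sizes, $2k$ triangles and four endpoints,
and their proof works out, one kind of gadget after another, where an embedding can send each of these.
It is natural to ask how much of this structure the theorem needs.

This note shows that two cliques are enough.
Let $H_k$ consist of two disjoint cliques on $2k+3$ vertices each, joined by a matching of $2k+1$ edges.

\begin{theorem}\label{thm:main}
Let $k \ge 2$ and $n \ge 16k$. The graph $H_k$ has $4k+6$ vertices and diameter 3, and
every randomized \CONGEST{} algorithm for $H_k$-freeness takes $\Omega(n^{2-1/k}/(Bk))$ rounds on some $n$-node network of diameter 3.
This holds for both the induced and the non-induced problem, and the hidden constants do not depend on $k$, $n$ or $B$.
\end{theorem}

This gives the main theorem of~\cite{FGO17} in full.\footnote{The condition $n \ge 16k$ only makes room for the pattern.
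In~\cite{FGO17}, $n \ge 2$ is a free parameter and the network has $\Theta(n+k)$ nodes; for that form, apply Theorem~\ref{thm:main} with $16(n+k)$ nodes.
For exactly $n$ nodes with $32 \le n < 16k$, use the smaller pattern $H_{k'}$ with $k' = \lfloor n/16 \rfloor$, for which $n^{1/k'} = O(1)$.}
Their separation of the two models follows as well.
Take $k = \lceil \log_2 n \rceil$, so that $n^{1/k} \le 2$, and note that a matched vertex of $H_k$ is within distance 2 of all the others.

\begin{corollary}
For a pattern $H$ on $\Theta(\log n)$ vertices, $H$-freeness can take $\Omega(n^2/(B\log n))$ rounds in the \CONGEST{} model while taking at most 3 rounds in the \LOCAL{} model.
\end{corollary}

\subsection{Overview of the Lower Bound}

As in~\cite{FGO17}, we reduce from set disjointness on a universe of size $\Theta(n^2)$.
Alice builds one side of a network and Bob builds the other, and only $O(kn^{1/k})$ edges run between the sides.
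An element of the universe is a word of length $2k$ over an alphabet of size $O(n^{1/k})$.
This way of keeping the cut sparse comes from the bit gadget of~\cite{ACK16,CKP17} and its large-alphabet version in~\cite{FGO17}.

The new idea is to represent a whole element by \emph{one clique}, whose vertices spell out the word.
Each player plants a clique for every word in his or her set, and the cut joins equal letters in equal positions.
Two cliques on opposite sides are then joined in all $2k$ positions exactly when they spell the same word.

Nothing else is needed to pin down the pattern.
Each side is $(2k+3)$-partite, which rules out unintended $(2k+3)$-cliques.
One of its parts is a single vertex, so it cannot hold two disjoint such cliques.
We never have to ask which vertex of the pattern goes where: we locate two cliques and count the edges between them.

\subsection{Related Work}

The closest work is~\cite{FGO17}, whose theorem also appears in the conference paper of Fischer, Gonen, Kuhn and Oshman~\cite{FGKO18}.
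Superlinear \CONGEST{} lower bounds for other problems had been proved shortly before by Censor-Hillel, Khoury and Paz~\cite{CKP17}.
The survey~\cite{CH22} covers the wider area.

Several later papers give near-quadratic bounds for special patterns.
For each fixed $\varepsilon > 0$, Nikabadi and Korhonen~\cite{NK21} give a pattern of treewidth 2 that requires $\Omega(n^{2-\varepsilon})$ rounds, induced or not, using a construction in the spirit of~\cite{FGKO18}.
Le Gall and Miyamoto~\cite{LM21} treat long induced cycles, and Miyamoto~\cite{Miy24} treats long induced paths.
These results restrict the pattern in ways that ours does not.
On the other hand, they are stated for constant-size patterns, and the cycles and paths have large diameter and are hard only as induced subgraphs.

Two of our devices are borrowed.
A pair of adjacent hubs, one dominating each side, is used in~\cite{LM21} to bring the network diameter down to 3; here the hubs also force the two cliques apart.
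Using a multipartite graph to make a clique pick one vertex from each part is standard in reductions to the clique problem.

The theorem cannot be improved much.
Every fixed $p$-vertex pattern can be detected in $n^{2-\Omega(1/p)}$ rounds~\cite{EFFKO19},
and in networks of diameter 2, $O(n \log^2 n)$ rounds suffice for any pattern~\cite{Miy24} (both for $B = \Theta(\log n)$).

\section{Preliminaries}

\paragraph{Notation.}
We write $[m] = \set{1,\ldots,m}$.
The concatenation of words $u$ and $v$ is $uv$, and the $t$-th letter of a word $z$ is $z_t$.
An \emph{$s$-clique} is a set of $s$ pairwise adjacent vertices.

\paragraph{The \CONGEST{} model.}
The nodes of an $n$-node graph compute in synchronous rounds, and in one round each edge carries up to $B$ bits in each direction.
Nodes have distinct identifiers. We allow them to know $n$ and the identifiers of their neighbors, and to share random bits.
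In the end each node accepts or rejects, and the network \emph{accepts} if all of its nodes do.

\begin{definition}[Subgraph freeness]
An algorithm solves \emph{$H$-freeness} if, with probability at least $2/3$, it accepts a network that has no subgraph isomorphic to $H$ and rejects a network that has one.
In the \emph{induced} problem only induced subgraphs count.
\end{definition}

The two answers are swapped in~\cite{FGO17}. Our proof applies to either convention, and to any constant success probability above $1/2$.

\paragraph{Two-party communication complexity.}
In \emph{set disjointness} over a universe $U$, Alice holds $X \subseteq U$, Bob holds $Y \subseteq U$, and they must decide whether $X \cap Y = \emptyset$.
Any protocol that is correct on every input with a fixed probability above $1/2$ exchanges $\Omega(|U|)$ bits in the worst case, even with shared randomness~\cite{KS92,Raz92}.

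\section{The Lower Bound}

Throughout, $k \ge 2$, $n \ge 16k$ and $s = 2k+3$.

\subsection{Definition of $H_k$}

The graph $H_k$ consists of two disjoint $s$-cliques $\set{a_1,\ldots,a_s}$ and $\set{b_1,\ldots,b_s}$, together with the edges $a_ib_i$ for $i \in [2k+1]$ (see Fig.~\ref{fig:H}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm]
  \draw[rounded corners,fill=gray!15] (0.5,1.1) rectangle (7.5,1.7);
  \draw[rounded corners,fill=gray!15] (0.5,-0.3) rectangle (7.5,0.3);
  \foreach \i in {1,...,5} { \draw[thick] (\i,0) -- (\i,1.4); }
  \foreach \i in {1,...,7} {
    \fill (\i,1.4) circle (2pt); \node at (\i,1.95) {$a_{\i}$};
    \fill (\i,0) circle (2pt);   \node at (\i,-0.6) {$b_{\i}$};
  }
\end{tikzpicture}
\caption{The pattern $H_2$. Each shaded row is a clique.}
\label{fig:H}
\end{figure}

\begin{property}\label{prop:H}
$H_k$ has $4k+6$ vertices and diameter 3.
\end{property}
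\begin{proof}
Every vertex is a neighbor of $a_1$ or $b_1$, and these two are adjacent, so the diameter is at most 3.
A path from $a_s$ to $b_s$ must use a matching edge. No such edge touches $a_s$ or $b_s$, so the path has length at least 3.
\end{proof}

\subsection{The Lower Bound Family}

Let $N = \lfloor n/16 \rfloor$ and $q = \lceil N^{1/k} \rceil$, and fix a set $W \subseteq [q]^k$ of $N$ words.
Our universe is $U = \set{uv : u,v \in W}$, a set of $N^2$ words of length $2k$.

Each side of the network is built on the following vertices, grouped into $s$ \emph{parts}:
\[
  \set{h}, \qquad \set{\ell_u : u \in W}, \qquad \set{r_v : v \in W}, \qquad \set{t} \times [q] \quad \text{for each } t \in [2k].
\]
We call $h$ the \emph{hub} and the pairs $(t,d)$ \emph{letter vertices}.
A word $z = uv \in U$ selects one vertex from each part:
\[
  C(z) = \set{h,\ \ell_u,\ r_v,\ (1,z_1),\ \ldots,\ (2k,z_{2k})}.
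\]

\begin{definition}[The network $G_{X,Y}$]
For $X \subseteq U$, form the graph $F_X$ on these vertices by making $C(z)$ a clique for every $z \in X$, and joining $h$ to all other vertices.

For $X,Y \subseteq U$, the network $G_{X,Y}$ consists of $F_X$ and a disjoint copy $F'_Y$ of $F_Y$, whose vertices carry primes.
The two are joined by a matching of \emph{cut edges}: $h$ is joined to $h'$, and each $(t,d)$ to $(t,d)'$.
Finally, leaves are attached to $h$ until there are $n$ vertices.
\end{definition}

\begin{property}\label{prop:G}
$G_{X,Y}$ is well defined, has diameter 3, and has $2kq+1 = O(kn^{1/k})$ cut edges.
\end{property}
\begin{proof}
The AM--GM inequality gives $kN^{1/k} \le N+k-1$, so $kq \le N+2k-1$.
Before the leaves are added there are therefore $2(1+2N+2kq) \le 8N+8k \le n$ vertices.
Every vertex is a neighbor of $h$ or $h'$, which are adjacent.
No cut edge touches $\ell_u$ or $\ell'_u$, so these two are at distance 3.
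The number of cut edges is immediate from the definition.
\end{proof}

\begin{property}\label{prop:cliques}
The $s$-cliques of $F_X$ are exactly the sets $C(z)$ with $z \in X$. In particular, they all contain $h$.
\end{property}
\begin{proof}
These sets are cliques by definition.
Conversely, no edge lies within a part, so an $s$-clique has one vertex in each of the $s$ parts, say $h, \ell_u, r_v, (1,d_1), \ldots, (2k,d_{2k})$.
Put $z = uv$.
The edge $\ell_u r_v$ can come only from $C(z)$, so $z \in X$.
For $t \le k$, the edge between $\ell_u$ and $(t,d_t)$ comes from a word that begins with $u$, so $d_t = z_t$.
For $t > k$, the edge between $r_v$ and $(t,d_t)$ comes from a word that ends with $v$, so again $d_t = z_t$.
\end{proof}

\begin{lemma}\label{lem:main}
If $X \cap Y \ne \emptyset$, then $G_{X,Y}$ contains an induced copy of $H_k$.
If $G_{X,Y}$ contains any copy of $H_k$, induced or not, then $X \cap Y \neq \emptyset$.
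\end{lemma}
\begin{proof}
For $x,y \in U$, the edges between $C(x)$ and the primed set $C'(y)$ are $hh'$ and one cut edge for each position $t$ with $x_t = y_t$.
They form a matching, which has $2k+1$ edges if $x = y$ and fewer otherwise.
So if $z \in X \cap Y$, then $C(z) \cup C'(z)$ induces $H_k$.

Now suppose $G_{X,Y}$ contains a copy of $H_k$. Then it has two disjoint $s$-cliques with at least $2k+1$ edges between them.
No triangle contains a leaf, and no triangle contains a cut edge, because the cut edges form a matching.
Hence each of the two cliques lies within $F_X$ or within $F'_Y$.
They cannot lie on the same side, since by Property~\ref{prop:cliques} they would share its hub.
By the same property they are $C(x)$ and $C'(y)$ for some $x \in X$ and $y \in Y$, and the count above gives $x = y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Properties~\ref{prop:H} and~\ref{prop:G}, the pattern and the networks have the required sizes and diameters.
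Suppose an algorithm solves either version of $H_k$-freeness in $T$ rounds on all the networks $G_{X,Y}$, with identifiers fixed in advance.

Given $X,Y \subseteq U$, Alice runs the algorithm at the nodes of $F_X$ and the leaves, and Bob runs it at the nodes of $F'_Y$.
The cut edges do not depend on the inputs, so each player knows the neighbors of all the nodes he or she runs.
In each round the players exchange the messages sent over the cut edges, which costs $O(Bkn^{1/k})$ bits.
At the end they exchange two more bits to learn whether the network accepts.
By Lemma~\ref{lem:main}, this tells them whether $X \cap Y = \emptyset$, correctly with probability at least $2/3$.

Since $|U| = N^2 = \Omega(n^2)$, the disjointness bound gives
\[
  T \cdot O(Bkn^{1/k}) + 2 = \Omega(n^2),
\]
with absolute constants. Hence $T = \Omega(n^{2-1/k}/(Bk))$.
\end{proof}

\paragraph{Remark: a sparse pattern.}
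The theorem measures a pattern by its number of vertices, but we can also have only $O(k)$ edges.
Delete the edges among $a_2,\ldots,a_{2k+1}$ and among $b_2,\ldots,b_{2k+1}$, and on each side of the network delete the edges between letter vertices.
Each half of the pattern is now a triangle with $2k$ common neighbors, and each side is 4-partite, with all letter vertices in one part.
Only the second statement of Lemma~\ref{lem:main} needs a new argument.

Each half is connected and all its edges lie in triangles, so it is embedded within $F_X$ or $F'_Y$.
Its triangle occupies three parts, so its other $2k$ vertices all lie in the fourth, which therefore is not the hub.
Thus each triangle contains a hub, and the halves lie on opposite sides.
The other $2k$ vertices are then endpoints of cut edges, and so are letter vertices.
It follows that the triangle in $F_X$ is $\set{h,\ell_u,r_v}$ with $x = uv \in X$.
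The only letter vertices adjacent to both $\ell_u$ and $r_v$ are the $2k$ vertices $(t,x_t)$, so this half occupies $C(x)$.
Likewise the other half occupies $C'(y)$ for some $y \in Y$, and $x = y$ as before.

\end{document}
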